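# Bayes-Optimal Reinforcement Learning Attains the Graves–Lai Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regret of exact Bayesian dynamic programming at a fixed true parameter, in problems where one action can reveal information about others. The class includes episodic Markov decision processes with Dirichlet priors, learning in extensive-form games, and identified partial monitoring and logistic bandit problems. At every regular parameter, every Bayes-optimal policy has regret $c^*\log T+o(\log T)$, where $c^*$ is the Graves–Lai constant and $T$ is a fixed or expected lifetime. Its experiments converge to the solutions of the Graves–Lai allocation program. In the standard tabular model, every full-support environment with a unique optimal policy is regular.

## 1 Introduction

There are two classical standards for learning while acting. A Bayesian agent specifies a prior and solves a dynamic program over her beliefs, which in reinforcement learning is called the Bayes-adaptive Markov decision process (Martin, 1967; Duff, 2002). A frequentist asks for small regret in each environment. Graves and Lai (1997) showed that a policy that does reasonably well everywhere must lose at least $(c^*+o(1))\log T$ over $T$ rounds, where $c^*$ is the cost of the cheapest experiment that confirms the best action.

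It does not follow from Bayes optimality that the first standard delivers the second. A single environment has prior probability zero, and Bayes risk is typically dominated by environments in which two actions are nearly tied. Nor do all Bayesian methods succeed: when actions share information, Thompson sampling can miss the Graves–Lai bound by an arbitrarily large factor (Lattimore and Szepesvári, 2017).

This paper shows that the exact Bayesian solution attains the bound. We allow any finite set of actions and outcomes with an identified, analytic, log-concave likelihood. Priors may be correlated, and lifetimes may be fixed or geometric. Theorem 1 shows that at each regular parameter $\theta^\circ$, every Bayes-optimal policy $\sigma$ satisfies
$$R(\theta^\circ,\sigma)=c^*(\theta^\circ)\log T+O\big((\log T)^{1-\beta}\big)\qquad\text{for some }\beta>0 .$$
Corollary 1 applies this to episodic reinforcement learning, and Corollary 2 to extensive-form games.

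The main difficulty is that the agent plays the best action about $T$ times, and so learns its outcome distribution to precision $T^{-1/2}$. Changing measure from the prior to the truth therefore costs a power of $T$, which swamps a logarithmic regret bound. We avoid this cost by a replay argument. It shows that an optimal agent's experiments remain almost optimal in a smaller problem where the best action's distribution is known exactly. In that problem, changing measure costs only a power of $\log T$.

### 1.1 Related Literature

The closest papers are Lattimore (2016) and Fudenberg and He (2026a, b). Lattimore bounds the frequentist regret of the Bayes-optimal policy for two Gaussian arms. Fudenberg and He (2026b) use Gittins indices to obtain the Lai and Robbins (1985) number of trials for a discounting Bayesian with independent arms. Fudenberg and He (2026a) let actions share information, as we do, and show that regret is $o(T)$ uniformly over parameters. Their results include boundary parameters and parameters that vary with $T$. Ours concern a fixed interior parameter, where we replace $o(T)$ by the exact logarithmic asymptotics. To our knowledge, no logarithmic bound was known for Bayes-optimal policies in Markov decision processes or general extensive-form games.

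Other work attains the Graves–Lai bound with algorithms designed for that purpose (Burnetas and Katehakis, 1997; Combes, Magureanu, and Proutiere, 2017; Dong and Ma, 2023; Wagenmaker and Foster, 2023), or studies Bayesian index rules (Lai, 1987; Kaufmann, 2018). These results do not describe the solution of the dynamic program.

Several ingredients of our proof are familiar. We compare optimal play with policies that experiment and then commit, and bound the posterior mass near the truth, as in Fudenberg and Levine (1993) and Fudenberg and He (2026a). One comparison policy has the estimate, verify, and fall back structure of Lattimore and Szepesvári (2017). We turn bounds on conditional expectations into exponential tails by the iteration behind Khas'minskii's lemma.

## 2 The Learning Problem

### 2.1 Notation

In each round an agent chooses an action $a$ from a finite set $A$ with $|A|\ge2$. She observes an outcome $y$ from a finite set $Y_a$, drawn independently with probability $p_\theta(y|a)$. The action has mean reward $\mu_\theta(a)\in[0,1]$ and gap $\Delta_\theta(a)=\max_b\mu_\theta(b)-\mu_\theta(a)$. The parameter lies in a compact convex polytope $\Theta\subset\mathbb R^d$ with nonempty interior, and has prior $\pi$.

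The agent's lifetime is either exactly $T$ rounds, or an independent geometric number of rounds with mean $T$. The second case is discounting at factor $1-1/T$. The *regret* $R(\theta,\sigma)$ of a policy $\sigma$ is the expected lifetime sum of its gaps. A policy is *Bayes optimal* if it minimizes $\int R(\theta,\sigma)\,d\pi$.

**Assumption 1.**

(a) [*analyticity*] The functions $p_\theta(y|a)$ and $\mu_\theta(a)$ are real analytic on a neighborhood of $\Theta$.

(b) [*log-concavity*] Each $p_\theta(y|a)$ is positive and log-concave on the interior of $\Theta$.

(c) [*identification*] There are linear subspaces $K_a$, with $\bigcap_aK_a=\{0\}$, such that $p_\theta(\cdot|a)$ is constant along $K_a$. For each interior $\theta$ there is $c>0$ with $|p_{\theta'}(\cdot|a)-p_\theta(\cdot|a)|\ge c\operatorname{dist}(\theta'-\theta,K_a)$ for all $\theta'\in\Theta$. Any two parameters with the same outcome distributions have the same mean rewards.

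(d) [*prior*] The prior density $f$ is a strictly positive Lipschitz function on $\Theta$, multiplied by finitely many nonnegative powers of affine functions that are positive on the interior.

### 2.2 The Graves–Lai Constant and Regular Parameters

Fix an interior parameter $\theta^\circ$ with a unique best action $a^*$. An *experiment* is a play of any other action. The parameters that $a^*$ cannot distinguish from $\theta^\circ$ form the *fiber* $F=\Theta\cap(\theta^\circ+K_{a^*})$. Define
$$g(\theta)=\mu_\theta(a^*)-\max_{a\ne a^*}\mu_\theta(a),\qquad D_a(\theta)=\mathrm{KL}\big(p_{\theta^\circ}(\cdot|a)\,\|\,p_\theta(\cdot|a)\big).$$
For a vector $n=(n_a)_{a\neq a^*}\ge0$ of experiment counts, let
$$J(n)=\inf\Big\{\sum_{a\ne a^*}n_aD_a(\theta):\ \theta\in F\cap\operatorname{int}\Theta,\ g(\theta)<0\Big\},$$
with $\inf\varnothing=\infty$. Let $\Delta^\circ$ be the vector of gaps of these actions at $\theta^\circ$.

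**Definition 1.** The *Graves–Lai constant* is $c^*=\min\{\Delta^\circ\cdot n: n\ge0,\ J(n)\ge1\}$. A minimizer is an *optimal allocation*.

**Definition 2.** The parameter $\theta^\circ$ is *regular* if

(R1) the best action is unique at almost every point of $F$, and

(R2) every point of $F$ with $g=0$ is a limit of points of $F$ with $g<0$.

Measure on $F$ means Lebesgue measure of its own dimension, or counting measure if $F$ is a point.

### 2.3 Examples

**Example 1 (trees).** There are finitely many *sources*, each an unknown distribution on a finite set. An action is a finite tree whose nodes draw from sources or from known lotteries, with no source repeated on a path. Each source appears in some tree. The agent observes the path and receives a known terminal payoff. This is the model of Fudenberg and He (2026a), and it covers bandits, semi-bandits, and extensive-form games.

Call a prior *Dirichlet-like* if it has a strictly positive Lipschitz density relative to a product of Dirichlet distributions with arbitrary positive parameters. Assumption 1 then holds after a change of coordinates (Appendix A.7). ⧫

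**Example 2 (episodic reinforcement learning).** States are arranged in finitely many layers, and the initial state has a known full-support distribution on the first layer. Each state–move pair $(s,b)$ has an unknown Bernoulli reward with mean $r(s,b)$ and an unknown distribution $P(\cdot|s,b)$ on the next layer. A round is an episode. An action is a history-dependent plan for the episode, so the agent can replan after every step. Plans that agree at every history they can reach are identified. This is a case of Example 1, up to scaling rewards. ⧫

**Example 3 (partial monitoring and logistic bandits).** In finite stochastic partial monitoring, $p$ and $\mu$ are affine in an unknown distribution. In a logistic bandit, the success probability of $a$ is a logistic function of $\theta\cdot x_a$. Parts (a)–(c) hold when the actions jointly identify $\theta$. In both models $\mu(a)-\mu(a^*)$ has the sign of an affine function. So $\theta^\circ$ is regular if no two actions have the same mean throughout $F$ and $\max_F[\mu(a)-\mu(a^*)]\ne0$ for each $a\ne a^*$. ⧫

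## 3 Instance Optimality of Bayesian Learning

**Theorem 1.** *Let Assumption 1 hold, and let $\theta^\circ$ be interior with a unique best action. There are $k,\beta>0$ such that the following hold for all large $T$, both kinds of lifetime, and every Bayes-optimal policy $\sigma$.*

*(a) $R(\theta^\circ,\sigma)\le(\log T)^k$.*

*(b) If $\theta^\circ$ is regular, then $|R(\theta^\circ,\sigma)-c^*\log T|\le(\log T)^{1-\beta}$. Moreover, if $n$ counts lifetime experiments, the distance from $n/\log T$ to the set of optimal allocations tends to zero in probability.*

In Example 2, let $W$ be the optimal value function at $\theta^\circ$, with $W=0$ after the last layer. Put
$$\operatorname{gap}(s,b)=W(s)-r(s,b)-P(\cdot|s,b)\cdot W,$$
$$\mathcal K(s,b)=\inf\big\{\mathrm{KL}(r(s,b)\|r')+\mathrm{KL}(P(\cdot|s,b)\|P'):\ r'+P'\cdot W>W(s)\big\},$$
where the first divergence is between Bernoulli distributions.

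**Corollary 1.** *In Example 2 with a Dirichlet-like prior, suppose all reward means lie in $(0,1)$, all transition probabilities are positive, and each state has a unique optimal move. Then every Bayes-optimal policy has regret*
$$\sum_{(s,b):\operatorname{gap}(s,b)>0}\frac{\operatorname{gap}(s,b)}{\mathcal K(s,b)}\,\log T+O\big((\log T)^{1-\beta}\big).$$

**Corollary 2.** *Suppose a player in a finite extensive-form game of perfect recall faces a fixed, completely mixed profile of opponents' behavior strategies. She knows Nature's probabilities, observes terminal nodes, and has a Dirichlet-like prior. For all terminal payoffs outside finitely many hyperplanes, the conclusions of Theorem 1(b) hold.*

## 4 From Prior Averages to a Fixed Parameter

Theorem 1 follows from four lemmas, which we state here and prove in the Appendix. A randomized optimal policy is a mixture of deterministic optimal ones, so we fix a deterministic $\sigma$ and consider only histories it can produce. The policy is optimal after each such history.

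Write
$$L=\log T,\qquad \tau=\lceil e^{(\log L)^2}\rceil,\qquad T_1=2\lceil T/\tau\rceil,\qquad \bar T=\lceil TL^2\rceil .$$
A quantity is *polylog* if it is $O(L^k)$ for some $k$, and *negligible* if it is $O(L^{-k})$ for every $k$. Every negative power of $\tau$ is negligible. The symbols $c,C$ denote positive constants and $\nu$ denotes a negligible quantity. They may change between lines but never depend on $\sigma$ or the history. Throughout, $T$ is large.

Choose coordinates $\theta=(\xi,\zeta)\in K_{a^*}^\perp\times K_{a^*}$ with $\theta^\circ=0$. A *slice* fixes $\xi$, so $F$ is the slice $\xi=0$. The *record* $x$ of a history $h$ lists its experiments and their outcomes. It has length $|x|$ and count vector $n$. Let $\pi_h$ be the posterior and $G_h(\theta)$ the remaining regret of $\sigma$. Let $\pi^F$ be the probability on $F$ with density proportional to $f$. Its posterior $\pi_x^F$ depends only on the record.

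We write $\mathbb P_\theta$ for the law of play and $\mathbb P_\lambda=\int\mathbb P_\theta\,d\lambda$. Finally, $\Delta^*(\theta)=\Delta_\theta(a^*)$, $e(\theta)$ is the difference between the two highest means, and $S_\delta=\{e\ge\delta\}$.

### 4.1 A polylogarithmic bound

Bayes risk may be large because of near ties. The first lemma shows that they do not spoil performance elsewhere. If $a_s$ is the action chosen after history $h_{s-1}$, let
$$A^\delta_t=\sum_{s\le t}\int_{S_\delta}\Delta_\theta(a_s)\,d\pi_{h_{s-1}}.$$

**Lemma 1.** *Let $1/\delta$ be polylog. Then $\int_{S_\delta}G_h\,d\pi_h$ is polylog, uniformly in $h$. For every $k$ there is a polylog $U$ such that, under $\mathbb P_\pi(\cdot|h)$, the process $A^\delta$ rises by more than $U$ with probability at most $e^{-L^k}$.*

Let $\chi(h)=\sum_{a\in A}n_a\mathrm{KL}(\hat p_a\|p_0(\cdot|a))$, where $\hat p_a$ is the empirical distribution of the $n_a$ outcomes of $a$.

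**Lemma 2.** *There are a constant $C_0$ and a polylog integer $M_0\ge L$ with the following property. Call $h$ ordinary if its length is at most $\bar T$, $\chi(h)\le C_0\log L$, and $|x|\le M_0$. Let $\mathcal E$ be the event that all histories in the agent's life are ordinary. Then $\mathbb P_0(\mathcal E^c)\le1/L$, and $\mathcal E^c$ contributes at most $1$ to regret at $\theta^\circ$.*

This gives Theorem 1(a). For the other two lemmas, assume that $\theta^\circ$ is regular.

### 4.2 Replaying the policy on the fiber

In the *reduced problem* at record $x$, the parameter is drawn from $\pi^F_x$. The agent repeatedly chooses among three options:

- experiment with some $a\ne a^*$, paying $\Delta_\theta(a)$ and extending the record;
- *commit*, paying $T\Delta^*(\theta)$ and stopping;
- *exit*, paying $\tau^{1/5}$ and stopping.

Let $V(x)$ be the least expected cost when the record's length is capped at $M$, and $V(x,a)$ the least such cost when she must begin with $a$. Let $V'(x)\le V(x)$ be the value with cap $2M$.

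Given $\delta$ and $M$, call a history *settled* if its length lies in $[2\tau,2T_1]$, $|x|\le M/2$, the outcome frequencies of $a^*$ are within $\tau^{-1/4}$ of $p_0(\cdot|a^*)$, and $\pi_x^F(g\le\delta)\le\tau^{-1/4}$.

**Lemma 3.** *If $1/\delta$ is polylog, there is a polylog integer $M\ge2M_0+L^2$ such that $V(x)\le V'(x)+\nu$ at every settled history. If $\sigma$ experiments with $a$ there, then $V(x,a)\le V'(x)+\nu$.*

The intuition is that each problem can imitate the other. An agent in the reduced problem can replay $\sigma$ with simulated outcomes of $a^*$, and an agent in the original problem can carry out any reduced plan. The error is incurred once per experiment, so it does not accumulate over the many plays of $a^*$.

### 4.3 Experiments are rarely wasted

Define
$$X(n)=\inf\{\Delta^\circ\cdot n':\ n'\ge n,\ J(n')\ge L\}.$$
This is the cost already paid plus the cheapest way to finish exploring. It starts at $c^*L$, is nondecreasing, and rises by at most $1$ per experiment. Also $\Delta^\circ\cdot n\le X(n)\le\Delta^\circ\cdot n+c^*L$.

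**Lemma 4.** *There is $\beta_0>0$ such that the lifetime count vector satisfies*
$$\mathbb E_0[X(n);\mathcal E]\le c^*L+L^{1-\beta_0}.$$
*With $\mathbb P_0$-probability $1-\nu$, either $\Delta^\circ\cdot n\ge(c^*+2)L$ or $J(n)\ge L-L^{1-\beta_0}$.*

The proof divides life into three phases. In the first and last, the agent's age grows by at most a power of $\tau$, and we change measure directly. In the long middle phase we use Lemma 3.

## 5 Conclusion

At regular parameters, a Bayes-optimal agent solves the Graves–Lai allocation problem to first order, whichever prior in our class she holds. Thus exact Bayesian planning needs no added optimism or forced exploration to be instance optimal. The result is asymptotic and says nothing about computation. It does not cover boundary parameters or Markov decision processes without resets, and at irregular parameters with a unique best action we have only the polylogarithmic bound.

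## A Appendix

### A.1 Preliminaries

We use three known facts.

**(F1)** (Łojasiewicz's inequality; Bierstone and Milman, 1988, Theorem 6.4.) Let $u,v$ be continuous subanalytic functions on a compact subanalytic set. If $v$ vanishes wherever $u$ does, then $|u|\ge c|v|^N$ for some $c,N>0$. Functions obtained from analytic ones by sums, products, maxima, minima, and maximization over a polytope are subanalytic.

**(F2)** If $u$ is analytic near a polytope and not identically zero on it, then $\{|u|\le\eta\}$ has relative volume $O(\eta^\alpha)$ for some $\alpha>0$. This is a standard consequence of Weierstrass preparation.

**(F3)** (Agrawal, 2020.) If $\hat p$ is the empirical distribution of $n$ draws from $p$ on $k$ points, then $\mathbb E e^{tn\mathrm{KL}(\hat p\|p)}\le(1-t)^{-(k-1)}$ for $0\le t<1$.

Let $\Lambda_h(\theta)$ be the log-likelihood ratio of $\theta$ to $0$ at history $h$. It is concave and at most $\chi(h)$. On a fixed neighborhood of $0$, each observation contributes a $C$-Lipschitz term. Integrating over a ball of radius $1/\bar T$ shows that $\mathbb P_0\le C\bar T^d\,\mathbb P_\pi$ on the first $\bar T$ rounds.

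Let $\ell_x(\theta)$ be the likelihood ratio of the record alone, and put
$$I_\xi(x,u)=\int u(\xi,\zeta)\,\ell_x(\xi,\zeta)f(\xi,\zeta)\,d\zeta .$$
Given $\xi$, the posterior $\pi_h$ has density proportional to $\ell_xf$ on the slice.

Suppose action $a$ has $m$ observations with counts $m_y$. Put $B=\max_y|m_y-mp_0(y|a)|$ and $r=\operatorname{dist}(\theta,K_a)$. Its contribution $\Lambda_a$ to $\Lambda_h$ satisfies
$$-Cmr^2-CrB\ \le\ \Lambda_a(\theta)\ \le\ -cmr^2+CrB. \tag{1}$$
The upper bound holds on $\Theta$, by $\log u\le2(\sqrt u-1)$ and Assumption 1(c). The lower bound holds near $0$, by $\log u\ge(u-1)-(u-1)^2$ for $u$ near $1$. Pinsker's inequality gives $B^2\le m\chi(h)$.

Suppose $h$ has length at most $\bar T$, $|x|$ is polylog, the frequencies of $a^*$ are within $\epsilon$ of $p_0$, and $n_{a^*}\epsilon^2\ge\tau^{1/3}$. Then
$$\pi_h(|\xi|>C\epsilon)\le T^{-3}. \tag{2}$$
Indeed, (1) gives $\Lambda_h\le-c\tau^{1/3}+C|x|$ on this set, while $\int e^{\Lambda_h}d\pi\ge c\bar T^{-d}$.

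Finally, let $\lambda$ be $\pi$ or $\pi^F$, with posterior $\lambda_h$. For $\theta_1$ near $0$ in its support and small $\kappa$,
$$\lambda_h(|\theta-\theta_1|\le C\kappa)\ge c\kappa^d\exp\Big(\Lambda_h(\theta_1)-\sup_{\operatorname{supp}\lambda}\Lambda_h\Big). \tag{3}$$
To see this, change variables by $\theta\mapsto\theta_1+\kappa(\theta-\theta_1)$. By concavity this lowers $\Lambda_h$ by at most $\sup\Lambda_h-\Lambda_h(\theta_1)$. The density $f$ is bounded above everywhere and bounded below on the image.

### A.2 Proof of Lemma 1

By (F1) and Assumption 1(c), $|p_\theta-p_{\theta'}|\ge c|\mu_\theta-\mu_{\theta'}|^{N_0}$ on $\Theta^2$ for some $N_0$.

An *audit of precision $\eta$* plays each action $\lceil CL\eta^{-2N_0}\rceil$ times and finds a parameter $\hat\theta$ whose outcome probabilities are closest to the observed frequencies. It recommends the best action at $\hat\theta$ if $e(\hat\theta)\ge\eta/2$, and otherwise recommends nothing. By Hoeffding's inequality, all means are estimated within $\eta/8$ with probability at least $1-T^{-2}$. On that event any recommendation is correct, and one is made if $\theta\in S_\eta$.

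At $h$, consider the following deviation. Run an audit of precision $\delta$ and follow its recommendation for life. If there is none, discard the new data and run $\sigma$ as though from $h$. Gaps are nonnegative, so a delayed start cannot increase the regret of $\sigma$. The deviation's regret is therefore at most
$$CL\delta^{-2N_0}+G_h(\theta)\mathbf 1\{\theta\notin S_\delta\}.$$
Optimality gives $\int_{S_\delta}G_h\,d\pi_h\le U_0:=CL\delta^{-2N_0}$.

This integral is the conditional expected future rise of $A^\delta$. By Markov's inequality, a rise of $2U_0$ has conditional probability at most $1/2$ after any history. Increments are at most $1$, so a rise of $j(2U_0+1)$ has probability at most $2^{-j}$. ∎

### A.3 Proof of Lemma 2

Draw an independent infinite sequence of outcomes for each action under $\theta=0$. Let $\hat p_{a,i}$ be the empirical distribution of its first $i$ entries, and set
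$$\Gamma_m=\sum_a\max_{i\le m}i\,\mathrm{KL}(\hat p_{a,i}\|p_0(\cdot|a)).$$
For each $0<t<1$,
$$\mathbb E_0e^{t\Gamma_m}\le C_t(1+\log m)^{|A|}. \tag{4}$$
To prove this, choose $q>1$ with $tq^2<1$ and cover $\{1,\dots,m\}$ by $O(1+\log m)$ blocks $[i_0,qi_0]$. Empirical distributions form a reverse martingale, so $\exp(tqi_0\mathrm{KL}(\hat p_{a,i}\|p_0))$ is a reverse submartingale in $i$. Doob's $L^q$ inequality and (F3) bound its expected maximum on the block by a constant. Sum over blocks and multiply over actions.

Fix a small $\epsilon>0$. Apply (3) with $\kappa=\epsilon$ and $\theta_1=\epsilon\hat\theta$, where $\hat\theta$ maximizes $\Lambda_h$. Since $\Lambda_h(\theta_1)\ge\epsilon\sup\Lambda_h$, a fixed neighborhood on which $g\ge c$ has posterior mass at least $ce^{-(1-\epsilon)\chi(h)}$. Writing $\Gamma=\Gamma_{\bar T}$, each experiment in the first $\bar T$ rounds thus raises $A^{1/L}$ by at least $ce^{-(1-\epsilon)\Gamma}$.

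Use Lemma 1 and $\mathbb P_0\le C\bar T^d\mathbb P_\pi$. Outside an event of probability at most $T^{-5}$, life ends by round $\bar T$ and contains at most $Ue^{(1-\epsilon)\Gamma}$ experiments, with $U$ polylog. The exceptional event contributes $o(1)$ to regret by Cauchy–Schwarz. By (4),
$$\mathbb E_0\big[Ue^{(1-\epsilon)\Gamma};\ \Gamma>C_0\log L\big]\le CUL^{|A|-\epsilon C_0/2}.$$
Take $C_0$ large and $M_0=\lceil UL^{C_0}\rceil$. ∎

### A.4 Three Lemmas on Slices

From here on $\theta^\circ$ is regular. Let $v=\min\{e,\Delta^*\}$, which is positive exactly when some action other than $a^*$ is uniquely best.

**Lemma A.1.** *There is $N\ge1$ such that the following holds for all small $\kappa$. If $\theta=(\xi,\zeta)$ has $|\xi|\le\kappa^N$ and $g(\theta)\le\kappa^N$, then $\Theta$ contains a ball of radius $\kappa^N$, centered in $F$, whose points $\theta'$ satisfy*
$$v(\theta')\ge\kappa^N,\qquad f(\theta')\ge\kappa^N,\qquad p_{\theta'}(y|a)\ge\max\{\kappa^N,e^{-\kappa}p_\theta(y|a)\}\quad\text{for all }a,y.$$

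*Proof.* On $F\times[0,1]$ define
$$H(\theta,s)=\max_{u\in F}\min\{v((1-s)\theta+su),\ \operatorname{dist}(u,\partial\Theta)\}.$$
Since $F$ is a polytope, $(1-s)\theta+sF$ is a neighborhood of $\theta$ in $F$ when $s>0$. If also $g(\theta)\le0$, then (R1) and (R2) imply that this neighborhood contains a relatively open set on which $v>0$. Interior points of $\Theta$ are dense in $F$, so $H(\theta,s)>0$. Thus (F1) gives
$$H(\theta,s)+\max\{g(\theta),0\}\ge cs^{N_1}.$$

Take $N$ large and $\theta$ as in the statement. Put $s_1=\kappa^{N/2}$ and $\theta_1=(0,(1-s_1)\zeta)$. Then $\theta_1=(1-s_1)\theta+s_1u_1$ with $|u_1|\le s_1$. Hence $\theta_1\in F$, $g(\theta_1)\le Cs_1$, and $p_{\theta_1}\ge e^{-Cs_1}p_\theta$ by log-concavity.

Apply the bound on $H$ at $\theta_1$ with $s=\kappa^2$. It gives $u$ and $\theta_2=(1-s)\theta_1+su$ such that $v(\theta_2)$ and $\operatorname{dist}(u,\partial\Theta)$ are at least $c\kappa^{2N_1}$. So $\operatorname{dist}(\theta_2,\partial\Theta)\ge c\kappa^{2N_1+2}$. By (F1) and Assumption 1(d), both $p$ and $f$ are bounded below by a constant times a power of the distance to the boundary. In particular,
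$$p_{\theta_2}\ge p_{\theta_1}p_u^{\,s}\ge e^{-\kappa/2}p_\theta.$$
These exponents do not depend on $N$. For large $N$, Lipschitz continuity of $p$ and $v$ gives the conclusions on the ball around $\theta_2$. ∎

Integrating over a slice of this ball yields the following. If $|x|\le1/\kappa$, $|\xi'|\le\kappa^N/2$, and $\theta$ is as in the lemma, then
$$\ell_x(\theta)\le\kappa^{-C}I_{\xi'}\big(x,\Delta^*\mathbf 1_{S_{\kappa^N}}\big). \tag{5}$$

**Lemma A.2.** *Let $|\xi|,|\xi'|\le\tau^{-1/5}$, and consider records of polylog length.*

*(a) For $u\ge0$, $I_\xi(x,u)\le(1+\nu)I_{\xi'}(x,\bar u)$, where $\bar u$ is the supremum of $u$ within distance $C\tau^{-1/6}$.*

*(b) The expected cost of any reduced plan under the posterior on slice $\xi$ is at most $1+\nu$ times its expected cost under the posterior on slice $\xi'$, plus $\nu$.*

*(c) If $\eta$ is negligible, so is the volume of $\{\zeta:e(\xi,\zeta)<\eta\}$.*

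*Proof.* Put $s=\tau^{-1/6}$. The map $(\xi,\zeta)\mapsto(\xi',(1-s)\zeta)$ averages its argument, with weight $s$, with a point near $0$. It moves points by at most $Cs$. By Assumption 1(b) and (d), it multiplies $\ell_xf$ by at least $e^{-Cs(|x|+1)}$, and its Jacobian is $1-O(s)$. This proves (a).

For (b), an expected cost is a nonnegative combination of terms $I(x',\Delta(a))$, $I(x',\Delta^*)$, and $I(x',1)$ over extensions $x'$ of $x$, divided by $I(x,1)$. The coefficients do not depend on the slice. Apply (a) to each term and to the denominator. Replacing $\Delta(a)$ by its local supremum adds at most $Cs$ per experiment. For commitment, use $\overline{\Delta^*}\le\Delta^*+Cs\mathbf 1\{g\le Cs\}$. By (5) with $1/\kappa$ polylog, the second summand contributes at most $\nu I_{\xi'}(x',\Delta^*)$.

For (c), let $\Pi$ be the product of those differences $\mu(a)-\mu(b)$ that are not identically zero on $F$. If $e=0$ and $\Pi\ne0$ at a point of $F$, the tie for best action persists on a neighborhood in $F$, contradicting (R1). So (F1) gives $e\ge c|\Pi|^{N_2}$ on $F$. Now use (F2), and transfer the bound to slice $\xi$ by the map above with $\xi'=0$. ∎

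Set
$$\rho=L^{-1/(4d+12)},\qquad \kappa_0=(2\rho^{1/3})^{1/N},\qquad w=L\sqrt{\kappa_0}.$$
Then $L^{3/4}\le w\le L^{1-c}$. A list of observations is *typical* if its counts satisfy
$$|n_{a,y}-n_ap_0(y|a)|\le\sqrt\rho\,(n_a+L)\quad\text{for all }a,y.$$
Ordinary histories are typical by Pinsker's inequality. If $|\theta|\le C\rho$, new observations are typical at all times with $\mathbb P_\theta$-probability $1-\nu$, because Hoeffding's inequality bounds the failure probability by $C\sum_me^{-c\rho(m+L)}$.

**Lemma A.3.** *Let $x$ be a concatenation of two typical records, with length $O(L)$ and count vector $n$. For $|\xi|\le\rho^{1/3}$:*

*(a) $\ell_x(\xi,\zeta)\le e^{w-J(n)}$ whenever $g(\xi,\zeta)\le0$;*

*(b) $e^{-w}\le I_\xi(x,1)\le e^w$;*

*(c) $I_\xi(x,\Delta^*\mathbf 1_{S_{1/L}})\ge e^{-w-J(n)}$.*

*In addition:*

*(d) Let $t\in\{T_1/2,T_1\}$. Suppose all histories between times $t$ and $2t$ are concatenations of two typical lists and contain $O(L)$ experiments. If $A^{1/L}$ rises by at most a polylog amount over this interval, then $J(n)\ge L-3w$ at time $2t$.*

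*Proof.* Wherever all outcome probabilities are at least $\kappa_0^N$, typicality gives
$$\Big|\log\ell_x+\sum_{a\ne a^*} n_aD_a\Big|=O(\sqrt\rho\,L\log L)=o(w).$$
For (a), apply Lemma A.1 with $\kappa=\kappa_0$ and compare with the center of the ball. This loses $\kappa_0|x|=o(w)$ in log-likelihood.

Part (c) is trivial if $J(n)=\infty$. Otherwise apply Lemma A.1 at a point within $1$ of the infimum defining $J(n)$. On the resulting ball each $D_a$ is larger by at most $\kappa_0$. Integrate over its intersection with the slice.

The upper bound in (b) follows from (1). The lower bound follows by integrating over $|\zeta|\le\rho^{1/3}$.

For (d), most rounds in the interval use $a^*$, so some history there has $\int_{S_{1/L}}\Delta^*d\pi_h\le\text{polylog}/t$. By (2), its posterior puts mass at least $1/2$ on $|\xi|\le\rho^{1/3}$. By (b) and (c), the same integral is at least $\frac12e^{-2w-J(n)}$. Since $\log t=L-o(w)$ and $J$ is nondecreasing, (d) follows. ∎

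### A.5 Proof of Lemma 3

Fix a settled history $h$. All expected costs below are $O(T)$, so by (2) we may discard slices with $|\xi|>\tau^{-1/5}$ at negligible cost.

**Step 1: The cap is rarely reached.** Lemma A.2(a) gives $\pi_h(g\le\delta/2)\le2\tau^{-1/4}$. By Doob's inequality, this posterior probability stays below $1/2$ except with probability $4\tau^{-1/4}$. While it does, each experiment raises $A^{\delta/2}$ by at least $\delta/4$. Reaching record length $M$ requires at least $M/2$ further experiments. By Lemma 1, we can choose a polylog $M\ge2M_0+L^2$ so that this has $\mathbb P_\pi(\cdot|h)$-probability $O(\tau^{-1/4})$.

**Step 2: Replay.** Let $b_1(\theta)\le M$ be the expected cost of the experiments of $\sigma$ after $h$, until the record reaches length $M$ or life ends. Let
$$b_2(\theta)=T\Delta^*(\theta)\,\mathbb P_\theta(\text{life ends before the record reaches }M\mid h),\qquad b=b_1+b_2.$$

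For each $\xi$, define a randomized reduced plan. It follows $\sigma$ from $h$, simulating the lifetime and drawing the outcomes of $a^*$ from the distribution on slice $\xi$. It exits if the record reaches $M$ and commits if the simulated life ends first. On slice $\xi$ its cost is $b$ plus $\tau^{1/5}$ times its exit probability.

Apply Lemma A.2(b), average over $\xi$ under $\pi_h$, and use Step 1. This gives
$$V(x)\le(1+\nu)\int b\,d\pi_h+\nu. \tag{6}$$
If $\sigma$ experiments with $a$ at $h$, all these plans begin with $a$, so (6) also bounds $V(x,a)$.

**Step 3: Near ties contribute negligibly to $b$.** With a fixed lifetime, an agent who never reaches the cap plays $a^*$ at least $T-2T_1-M$ more times. Hence $b\le(1+\nu)G_h$.

With a geometric lifetime, the probability of dying before reaching the cap is at most $1/T$ times the expected number of rounds played until death or the cap. At most $M$ of these are experiments, so $b\le G_h+M\Delta^*$. Step 1 shows that $M\int\Delta^*d\pi_h$ is negligible. In both cases, for every measurable $E$,
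$$\int_Eb\,d\pi_h\le(1+\nu)\int_EG_h\,d\pi_h+\nu. \tag{7}$$

On each slice, $b_2\ell_x$ is $\Delta^*$ times a nonnegative combination of functions $\ell_{x'}$ with $|x'|\le M$. Applying (5) to each of them with $\kappa=1/M$ gives
$$\int_Eb_2\,d\pi_h\le M^C\,\sup_\xi\operatorname{vol}\{\zeta:(\xi,\zeta)\in E\}\int_{S_{M^{-N}}}b_2\,d\pi_h.$$
The last integral is polylog by (7) and Lemma 1. Taking $E=\Theta$ shows that $\int b\,d\pi_h$ is polylog. By (6), so is $V'(x)$.

Now let $\eta$ be negligible and take $E=S_\eta^c$. The integral of $b_2$ over $E$ is negligible by Lemma A.2(c). So is that of $b_1$, because $E\subset\{g\le\delta/2\}$. Hence
$$\int b\,d\pi_h\le(1+\nu)\int_{S_\eta}G_h\,d\pi_h+\nu. \tag{8}$$

**Step 4: Imitation in the original problem.** Choose a negligible $\eta$ for which an audit takes at most $\tau^{1/5}$ rounds. At $h$, deviate to a plan that attains $V'(x)$. If it commits, play $a^*$ for life. If it exits, run the audit and follow its recommendation, restarting $\sigma$ from $h$ if there is none.

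The regret at $\theta$ is at most the plan's reduced cost plus $G_h(\theta)\mathbf 1\{\theta\notin S_\eta\}+1/T$. Optimality of $\sigma$ and Lemma A.2(b) give
$$\int_{S_\eta}G_h\,d\pi_h\le(1+\nu)V'(x)+\nu.$$
Combine this with (6), (8), and the polylog bound on $V'(x)$. ∎

### A.6 Proof of Lemma 4

Take $\delta=M_0^{-N}$ in Lemma 3, and put $C_1=(c^*+2)/\min_{a\ne a^*}\Delta_a^\circ$. The function $J$ is homogeneous and superadditive, and $J(1,\dots,1)>0$ by Assumption 1(c). So adding $Cw$ experiments with each action raises $J$ by at least $3w$.

By Lemma 1, the bound $\mathbb P_0\le C\bar T^d\mathbb P_\pi$, and Lemma A.3(d), the following holds with $\mathbb P_0$-probability $1-\nu$. The agent reaches time $T_1$, and at that time
$$|x|>C_1L\quad\text{or}\quad J(n)\ge L-3w. \tag{9}$$
Both alternatives persist, which proves the lemma's second claim.

For the first claim, divide time into phases $\mathrm I=[0,2\tau]$, $\mathrm{II}=[2\tau,T_1]$, and $\mathrm{III}=[T_1,\bar T]$. Let $\lambda=\pi$ in phases I and III, and $\lambda=\pi^F$ in phase II. When bounding the rise of $X$ in phase II we ignore death, which can only increase that rise.

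The *test* plays each action $s=\lceil\rho^{-3}\rceil$ times, and passes if all frequencies are within $\rho$ of $p_0$. Its passing probability $\phi_1(\theta)$ is at least $1/2$ for $|\theta|\le c\rho$, and negligible for $|\theta|>C_2\rho$ with $C_2$ a large constant. Define
$$\phi=\phi_1\mathbf 1\{|\theta|\le C_2\rho\},\qquad Z(h)=\int\phi\,d\lambda_h.$$
Let $\mathbb Q$ be the law of play under $\sigma$ when the parameter has distribution proportional to $\phi\,d\lambda$.

For $1/z$ polylog, a history in a given phase is *$z$-good* if it is ordinary and $Z(h)\ge z$, and if in phase II it also has $\pi_x^F(g\le\delta)\le\tau^{-1/2}$. Good histories in phase II are settled.

**Step 1: Histories are good.** Let $\Gamma'=\min\{\Gamma_{M_0^3},C_0\log L\}$. We claim that on $\mathcal E$,
$$Z(h)\ge c\rho^de^{-\Gamma'}. \tag{10}$$
If $\lambda=\pi^F$ or $n_{a^*}\le M_0^3$, apply (3) with $\theta_1=0$. Otherwise take $\theta_1=(\hat\xi,0)$, where $\hat\xi$ maximizes the likelihood of the outcomes of $a^*$. By (1), $|\hat\xi|\le1/M_0$. So $\sup\Lambda_h-\Lambda_h(\theta_1)\le\Gamma'+C$, and (3) again gives (10).

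For the extra condition in phase II, note that $A_{2\tau}^\delta$ is polylog with $\mathbb P_0$-probability $1-\nu$. On $\mathcal E$, some history between times $\tau$ and $2\tau$ then has $\int_{S_\delta}\Delta^*d\pi_h\le\text{polylog}/\tau$. By (2), inequality (5) with $\kappa=1/M_0$, and Lemma A.2(a), it has $\pi_x^F(g\le\delta)\le\tau^{-3/4}$.

This posterior probability is a martingale under $\mathbb P_{\pi^F}$. So the chance that it first falls to $\tau^{-3/4}$ and later exceeds $\tau^{-1/2}$ is at most $\tau^{-1/4}$. On histories with $|x|\le M_0$ we have $\mathbb P_0\le CM_0^d\,\mathbb P_{\pi^F}$. Thus on $\mathcal E$, outside a negligible event, all histories are $z$-good for $z=c\rho^de^{-\Gamma'}$.

**Step 2: The expected cost of further experiments.** Fix a $z$-good history $h$. In phases I and III, let the *current rule* be $\sigma$, and let $n^{\rm end}$ be the lifetime count vector.

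In phase II, let the current rule be the following reduced plan. It follows $\sigma$, with outcomes of $a^*$ simulated from $p_0$, until the history is no longer settled. It then continues optimally with cap $M$. Let $n^{\rm end}$ be the count vector at the switch. By Lemma 3, each experiment before the switch satisfies $V(x',a)\le V(x')+\nu$. Summing these Bellman errors, the plan costs at most $V(x)+M\nu\le V'(x)+\nu$.

In every phase, write $G(\theta)$ for the expected cost of the current rule. Given an integer vector $q$ of size $O(L)$, consider this deviation:

1. Run the test.
2. If it passes, play each $a\ne a^*$ a further $q_a$ times, and play $a^*$ a further $\lceil L^2\rceil$ times.
3. If this second batch is typical, commit to $a^*$. In all other cases, discard the new data and start the current rule.

In phase II the plays of $a^*$ are simulated, and the deviation respects the cap $2M$. Let $\psi(\theta)$ be the probability of commitment in item 3, so $\psi\ge(1-\nu)\phi$. The current rule is optimal up to $\nu$, and cancelling the common continuation gives
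$$\int\psi G\,d\lambda_h\le Cs+\int\phi_1\Big[\sum_{a\ne a^*} q_a\Delta_\theta(a)+\lceil L^2\rceil\Delta^*\Big]d\lambda_h+T\int\psi\Delta^*d\lambda_h. \tag{11}$$

We make two choices of $q$ for which the last term is $O(1)$. For $|\xi|>\rho^{1/3}$, the plays of $a^*$ ensure $\psi\le T^{-2}$. On the other slices,
$$\psi(\theta)\le\mathbb E_0[\ell_{x'}(\theta);\ x'\text{ typical}],$$
where $x'$ is the record of the second batch.

- We can always choose $q$ with $J(q)\ge L+3w$. Lemma A.3(a) then gives $\psi\Delta^*\le1/T$.
- If $|x|\le C_1L$, we can choose $q$ with $J(n+q)\ge L+3w$ and $\Delta^\circ\cdot q\le X(n)-\Delta^\circ\cdot n+Cw$. Apply Lemma A.3(a) to the concatenation of $x$ and $x'$, and (b) to $x$. The posterior mean of $\psi\Delta^*$ on each of these slices is at most $Ce^{2w-J(n+q)}\le C/T$.

On the support of $\phi$ we have $\Delta^*=0$, and the other gaps are $(1+O(\rho))\Delta^\circ_a$. Dividing (11) by $Z(h)$ therefore gives
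$$\mathbb E_{\mathbb Q}[\Delta^\circ\cdot(n^{\rm end}-n)\mid h]\le C(L+s/z), \tag{12}$$
$$\mathbb E_{\mathbb Q}[\Delta^\circ\cdot n^{\rm end}\mid h]\le X(n)+C(w+s/z)\qquad\text{if }|x|\le C_1L. \tag{13}$$

**Step 3: One rise of $X$.** We claim that
$$\mathbb Q\big(X(n^{\rm end})-X(n)\ge\omega\mid h\big)\le\tfrac12 \tag{14}$$
in each of two cases:

(i) $\omega=C(L+s/z)$;

(ii) $\omega=Cw$, provided $X(n)\le(c^*+1)L$, $s/z\le w$, and, in phase III, (9) holds at $h$.

Case (i) follows from (12), Markov's inequality, and $0\le X(n)-\Delta^\circ\cdot n\le c^*L$.

For (ii), we first show that $n^{\rm end}$ satisfies (9) with conditional $\mathbb Q$-probability $1-\nu$. This is immediate in phase III. In phases I and II, each of the following holds with that probability.

- The new observations are always typical, and the agent reaches time $2T_1$.
- $A^{1/L}$ rises by at most a polylog amount up to time $2T_1$. This follows from Lemma 1, because $\mathbb Q(\cdot|h)\le e^{\text{polylog}}\,\mathbb P_\pi(\cdot|h)$ on these rounds. In phase I the factor is $1/z$. In phase II, (3) gives $\pi_h$-mass at least $e^{-\text{polylog}}$ within distance $1/T$ of each $\theta\in F$ with $|\theta|\le C_2\rho$.
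- In phase II, the history stays settled through time $2T_1$ unless its record exceeds $M/2>C_1L$. For the frequencies of $a^*$, use Hoeffding's inequality and $n_{a^*}\ge\tau$. For $\pi_x^F(g\le\delta)$, use Doob's inequality and $\mathbb Q(\cdot|h)\le\mathbb P_{\pi^F}(\cdot|h)/z$.

Lemma A.3(d) now gives (9) at $n^{\rm end}$.

Put $Y=\Delta^\circ\cdot n^{\rm end}-X(n)$. Then $Y\ge-c^*L$, and $\mathbb E_{\mathbb Q}[Y|h]\le Cw$ by (13). The first alternative in (9) gives $Y\ge L$. The second gives $X(n^{\rm end})\le\Delta^\circ\cdot n^{\rm end}+Cw$. So with probability $1-\nu$,
$$Y+Cw\ge\min\{L,\ X(n^{\rm end})-X(n)\}\ge0.$$
Markov's inequality proves (14).

**Step 4: Iteration and change of measure.** Let $k=\lceil(\log L)^3\rceil$. Condition on the first history $h$ of a phase. Consider the event that $X$ rises by $k(\omega+1)$ within the phase, along histories that are all $z$-good and, in case (ii), satisfy its conditions. Iterating (14) bounds its $\mathbb Q$-probability by $2^{-k}$.

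Let $h'$ be the history at which the rise is completed. The conditional likelihood ratio of $\mathbb P_0$ to $\mathbb Q$ there is $\mathcal I(h)/\mathcal I(h')$, where $\mathcal I(h)=\int\phi e^{\Lambda_h}d\lambda$. This ratio is at most $\tau^C$ in every phase:

- In phase I, $\mathcal I(h)\le1$ and $\mathcal I(h')\ge c\tau^{-d}$.
- In phase II, $\mathcal I(h)\le L^{C_0}$ and $\mathcal I(h')\ge cM_0^{-d}$.
- In phase III, let $r=\dim K_{a^*}^\perp$. Since $n_{a^*}\ge T/\tau$, integrating the upper bound in (1) gives $\mathcal I(h)\le L^C(\tau/T)^{r/2}$. Integrating the lower bound over $|\xi|\le\bar T^{-1/2}$ and $|\zeta|\le1/M_0$ gives $\mathcal I(h')\ge L^{-C}T^{-r/2}$.

The event therefore has $\mathbb P_0$-probability at most $2^{-k}\tau^C$, which is negligible.

**Step 5: Taking expectations.** Apply Step 4 to the three phases and to $z=c\rho^de^{-j}$ for all integers $0\le j\le C_0\log L+1$. Here $s/z\le CL^{1/4}e^j$. By Step 1 and case (i), on $\mathcal E$ and outside a negligible event, the lifetime count vector satisfies
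$$X(n)\le Ck\,(L+L^{1/4}e^{\Gamma'}).$$
If also $\Gamma'\le\frac14\log L$, case (ii) applies phase by phase. Its conditions hold by (9) and because $kw=o(L)$. In that case
$$X(n)\le c^*L+Ckw.$$

By (4) with $t$ close to $1$, we have $\mathbb P_0(\Gamma'>\frac14\log L)\le L^{-1/5}$ and
$$\mathbb E_0e^{\Gamma'}\le L^{(1-t)C_0}\,\mathbb E_0e^{t\Gamma'}\le L^{1/4}.$$
Therefore $\mathbb E_0[X(n);\mathcal E]\le c^*L+Ck(w+L^{4/5}+L^{1/2})$, which proves the lemma. ∎

### A.7 Proofs of Theorem 1 and the Corollaries

*Proof of Theorem 1.* Lemma 2 bounds regret by $M_0+1$, which is (a).

For (b), regret equals $\mathbb E_0[\Delta^\circ\cdot n]$. By Lemmas 2 and 4 it is at most $c^*L+L^{1-\beta_0}+1$. By Lemma 4 and homogeneity of $J$, we have $\Delta^\circ\cdot n\ge c^*(L-L^{1-\beta_0})$ with probability $1-\nu$. This gives the estimate for any $\beta<\min\{\beta_0,1\}$.

Since $X\ge c^*L$, Lemma 4 also implies $X(n)/L\to c^*$ in probability. With probability tending to one, it follows that $\Delta^\circ\cdot n/L\le c^*+o(1)$ and hence $J(n/L)\ge1-o(1)$. The function $J$ is upper semicontinuous, being an infimum of linear functions. So every limit point of such vectors $n/L$ is an optimal allocation. ∎

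*Assumption 1 in Example 1.* Give each source stick-breaking coordinates $v_i\in[0,1]$, the probability of its $i$th outcome given that no earlier outcome occurs. Under a product of Dirichlet distributions these are independent Beta variables. Each path probability is a constant times a product of factors $v_i$ and $1-v_i$, and each mean reward is affine in each $v_i$.

Choose a positive integer $m$ such that $m\alpha\ge1$ for every Beta parameter $\alpha$. Put $v_i=B(u_i)$, where $B$ is the distribution function of $\mathrm{Beta}(m,m)$. Both $B$ and $1-B$ are log-concave polynomials on $[0,1]$, which gives (a) and (b) in the coordinates $u$. A $\mathrm{Beta}(\alpha,\alpha')$ density becomes $u^{m\alpha-1}(1-u)^{m\alpha'-1}$ times a smooth positive function, which gives (d).

For (c), let $K_a$ be spanned by the coordinates of the sources that $a$ cannot reach. Near an interior outcome distribution, the other coordinates are smooth functions of that distribution, since they are determined by its conditional probabilities. This gives the required inequality nearby, and boundedness of $\Theta$ gives it elsewhere. Rewards are functions of outcomes, so the last part of (c) holds too.

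Neither regret nor $c^*$ depends on the coordinates. Regularity can be checked in the coordinates $v$.

*Proof of Corollary 1.* Order next states by decreasing $W$ when breaking sticks. The optimal plan visits every state with positive probability. So $F$ fixes the parameters of the optimal moves and leaves the rest free, and the optimal plan has value function $W$ throughout $F$.

At almost every point of $F$ all probabilities are interior and each state has a unique best move, because the other moves' rewards vary freely. This gives (R1).

For $\theta'\in F$ write $Q'(s,b)=r'(s,b)+P'(\cdot|s,b)\cdot W$. The advantage of a plan over $a^*$ is its expected sum of $Q'(s,b)-W(s)$. Thus $g(\theta')<0$ exactly when some $Q'(s,b)>W(s)$. If $g(\theta')=0$, some originally suboptimal move has
$$Q'(s,b)=W(s)<1+\max_yW(y),$$
where $y$ ranges over the next layer. Raising its reward mean or its first stick-breaking coordinate then strictly raises $Q'(s,b)$. This gives (R2).

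An allocation $n$ induces expected numbers of visits $z(s,b)$ to the suboptimal pairs. Its cost is $\sum z(s,b)\operatorname{gap}(s,b)$, and the chain rule for divergence gives $J(n)=\min z(s,b)\mathcal K(s,b)$. Plans that deviate at a single state generate every nonnegative vector $z$. Hence $c^*=\sum\operatorname{gap}(s,b)/\mathcal K(s,b)$. ∎

*Proof of Corollary 2.* The sources are the opponents' information sets. Delete Nature's zero-probability moves, and identify pure strategies that can reach the same terminal nodes. Distinct strategies then induce distinct distributions at $\theta^\circ$. So their means differ for all payoffs outside finitely many hyperplanes, which gives a unique best action and, by analyticity, (R1).

If (R2) fails, some difference $\mu(a)-\mu(a^*)$ has a local maximum of zero on the cube $F$. This function is affine in each coordinate, hence harmonic on every face. By the maximum principle it vanishes on the smallest face containing that point, and so at a vertex.

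However, some terminal node is reachable under $a^*$ and not under $a$. (The two sets of reachable nodes cannot be nested, since the other players' move probabilities sum to one on each.) That node has positive probability under $a^*$ throughout $F$. So a tie at a vertex is a nontrivial linear condition on payoffs. Excluding these finitely many further hyperplanes gives (R2). ∎
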